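\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\overline \C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Uniformly perfect Julia sets of rational semigroups]
{Uniformly perfect Julia sets of rational semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stankewitz's theorem that a non-elementary
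rational semigroup with uniformly Lipschitz generators has a uniformly
perfect Julia set. The proof rests on Montel's theorem and the maximum
principle, and uses no information about fixed points. It also applies
to some semigroups which have no uniformly Lipschitz generating set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{g_i:i\in I\}$ be a collection of nonconstant rational maps of
the Riemann sphere $\CC$. Their finite compositions form a rational
semigroup, denoted by
$$G=\langle g_i:i\in I\rangle .$$
The collection may be infinite, and any or all of its members may be
M\"obius maps. Thus both the iteration of a rational function and the
action of a Kleinian group are special cases.

Uniform perfectness of the Julia set of a single rational function of
degree at least two is due to Eremenko~\cite{Er}, Hinkkanen~\cite{Hi},
and Ma\~n\'e and da Rocha~\cite{MdR}. Hinkkanen and Martin~\cite{HMJ}
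extended it to semigroups generated by finitely many such functions.
Stankewitz~\cite[Theorem~3.1]{St} then proved it for every
non-elementary semigroup whose generators share a spherical Lipschitz
constant. His proof, modeled on the one in~\cite{CG}, uses the
perfectness of the Julia set, the density of repelling fixed points,
and the expanding property of a single map away from its exceptional
set. It then uses the Riemann mapping theorem and estimates for annuli
of large modulus to prepare an application of Montel's theorem.
Fletcher~\cite{Fl} follows the same scheme for quasiregular semigroups.
Sumi~\cite{Su} obtains a bound that holds simultaneously for all
subsemigroups when the generators form a compact family of maps of
degree at least two. He too uses the density of repelling fixed points,
together with potential theory.

In this paper we prove Stankewitz's theorem in full
(Theorem~\ref{main}) with none of these tools except Montel's theorem.
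If an annulus in the set of normality has large modulus, then all images
of its core curve are small. Let $D$ be the small side of this curve.
When a generator is applied to a small image of $D$, the Lipschitz bound
keeps the result inside a hemisphere, and the maximum principle then
shows that it is as small as before. So all images of $D$ are small, and
$D$ contains no point of the Julia set.

The ingredients have earlier sources. Following a short curve in the set
of normality, and the small region it bounds, is an idea from the
iteration of a single map; see Eremenko~\cite{Er}, and
compare~\cite{Hi} and Sugawa~\cite{Sug}. That is the argument closest to
ours, and we claim no originality for the idea. Applying the Lipschitz
bound to a word one letter at a time comes from~\cite{St}. Our
contribution is to combine the two so that three points of the Julia set
and a single induction suffice, whatever the number and the degrees of
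the generators. The argument needs neither the hyperbolic metric nor any
analysis of the topology of the image curves.

\section{Definitions and basic facts}

We write $\sigma$ for the spherical distance, normalized so that
antipodal points are at distance $\pi$, and we put
$B(w,\eps)=\{z:\sigma(z,w)\le\eps\}$. For a rational map $g$, the number
$\Lip g$ is its least Lipschitz constant with respect to $\sigma$. Since
the chordal metric is comparable to $\sigma$, using it instead would not
change the hypothesis of Theorem~\ref{main}.

\begin{definition}[\cite{HM1}, \cite{St}]
The set of normality $N(G)$ consists of the points near which $G$ is a
normal family. Its complement is the Julia set $J(G)$. The semigroup $G$
is non-elementary if $J(G)$ contains at least three points.
\end{definition}

\begin{definition}[\cite{BP}, \cite{P}]
A conformal annulus $A\subset\CC$ is a conformal image of a set
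$\{r_1<|z|<r_2\}$ with $0\le r_1<r_2\le\infty$, and its modulus is
$\frac1{2\pi}\log(r_2/r_1)$. It separates a set $F$ if $F$ misses $A$
and meets both components of $\CC\setminus A$. A compact set with at
least two points is uniformly perfect if the annuli that separate it
have bounded moduli.
\end{definition}

Apart from elementary function theory and the Jordan curve theorem, we
quote only the following result.

\begin{othertheorem}[Montel; see \cite{Be}, Section~3.3]\label{montel}
The meromorphic functions on a domain in $\CC$ that omit three given
points of $\CC$ form a normal family. In particular, this family is
equicontinuous with respect to $\sigma$ at each point of the domain.
\end{othertheorem}

The next two facts are standard, and we include their proofs for
completeness. By the sides of a Jordan curve we mean the two components
of its complement in $\CC$.

\begin{proposition}\label{inv}
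We have $g(N(G))\subset N(G)$ for every $g\in G$.
\end{proposition}

\begin{proof}
Let $K$ be a compact neighborhood of $z$ inside an open set on which $G$
is normal. For any sequence $h_n\in G$, a subsequence of $h_n\circ g$
converges uniformly on $K$. The same subsequence of $h_n$ converges
uniformly on $g(K)$, which is a neighborhood of $g(z)$.
\end{proof}

\begin{proposition}\label{sides}
Suppose that $A$ separates $F$, and that $\phi$ maps $\{r_1<|z|<r_2\}$
conformally onto $A$, where $r_1<1<r_2$. Then both sides of the curve
$\phi(\{|z|=1\})$ meet $F$.
\end{proposition}

\begin{proof}
A side $D$ cannot lie in $A$, for then $\log|\phi^{-1}|$ would be a
nonconstant harmonic function on $D$ with zero boundary values. So $D$
meets, and hence contains, a component of $\CC\setminus A$.
\end{proof}

\section{The main result}

\begin{theorem}[Stankewitz]\label{main}
If the rational semigroup $G=\langle g_i:i\in I\rangle$ is
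non-elementary and $\Lip g_i\le C<\infty$ for all $i\in I$, then $J(G)$
is uniformly perfect.
\end{theorem}

\begin{proof}
We may assume that $C\ge1$. Put $\eps=1/C$ and fix three points of
$J(G)$. By Theorem~\ref{montel} there is an $r\in(0,1)$ such that every
meromorphic function $f$ on the unit disk omitting these points
satisfies $\sigma(f(t),f(0))\le\eps$ for $|t|\le r$.

Suppose that an annulus $A$ of modulus at least $1/r$ separates $J(G)$.
Choose a conformal map $\phi$ of $\{r_1<|z|<r_2\}$ onto $A$ with
$r_1\le e^{-\pi/r}$ and $r_2\ge e^{\pi/r}$. Let $\Gamma$ be the image of
the unit circle, let $p=\phi(1)$, and for $g\in G\cup\{\Id\}$ write
$B_g=B(g(p),\eps)$. The function $f(t)=g(\phi(e^{\pi it/r}))$ maps the
unit disk into $N(G)$, by Proposition~\ref{inv}, and it maps $[-r,r]$
onto $g(\Gamma)$. Hence
\begin{equation}\label{curve}
g(\Gamma)\subset B_g\qquad\text{for all } g\in G\cup\{\Id\}.
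\end{equation}

In particular the connected set $\CC\setminus B_{\Id}$ lies on one side
of $\Gamma$. Let $D$ be the other side. We show by induction on word
length that
\begin{equation}\label{disk}
g(D)\subset B_g\qquad\text{for all } g\in G\cup\{\Id\}.
\end{equation}
This holds for $\Id$ by the choice of $D$. If it holds for $h$, and
$g=g_i\circ h$, then $g(D)\subset g_i(B_h)\subset B(g(p),1)$. So $g(D)$
omits a point $w\notin B_g$, for instance the antipode of $g(p)$. Take a
M\"obius map $T$ that sends $B_g$ onto the closed unit disk and $w$ to
$\infty$. Then $T\circ g$ has no pole in $D$, and $|T\circ g|\le1$ on
$\partial D=\Gamma$ by~\eqref{curve}. The maximum principle gives
$g(D)\subset B_g$.

Every sequence in $G$ has a subsequence along which the centers $g(p)$
converge. As $\eps<\pi/2$, it follows from~\eqref{disk} that all but
finitely many of its terms map $D$ into one fixed hemisphere. Thus $G$
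is normal on $D$ by Theorem~\ref{montel}. But $D$ meets $J(G)$ by
Proposition~\ref{sides}. This contradiction shows that every annulus
separating $J(G)$ has modulus less than $1/r$.
\end{proof}

\begin{remark}
The bound $1/r$ depends only on $C$ and the three chosen points. Two
points would not do: the Julia set of $\langle 2z,z/2\rangle$ is
$\{0,\infty\}$, which is not uniformly perfect.
\end{remark}

Every rational map is Lipschitz, and a finitely generated group is also
finitely generated as a semigroup. So, as in~\cite{St}, we recover the
following statement. For Kleinian groups it is found in
Pommerenke~\cite{P2}.

\begin{corollary}
A finitely generated non-elementary rational semigroup has a uniformly
perfect Julia set. In particular, the limit set of a finitely generated
non-elementary Kleinian group is uniformly perfect.
\end{corollary}

\section{Applications}

The Lipschitz bound served only to produce the omitted point $w$. The
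same proof therefore gives more.

\begin{theorem}\label{general}
Let $G=\langle g_i:i\in I\rangle$ be a non-elementary rational
semigroup. Suppose that there is an $\eps\in(0,1]$ such that
\begin{equation}\label{cover}
g_i(B)\cup B'\ne\CC
\end{equation}
for all $i\in I$ and all closed spherical disks $B,B'$ of radius $\eps$.
Then $J(G)$ is uniformly perfect.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{main} with this $\eps$. In the
inductive step, take for $w$ any point outside $g_i(B_h)\cup B_g$.
\end{proof}

\begin{corollary}\label{powers}
If a non-elementary rational semigroup is generated by a uniformly
Lipschitz family together with any set of power maps $z^n$, $n\ne0$,
then its Julia set is uniformly perfect.
\end{corollary}

\begin{proof}
Let $C\ge2$ bound the Lipschitz constants of the family, and put
$\eps=1/C$. Members of the family satisfy~\eqref{cover}, because two
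disks of radius at most $1$ cannot cover the sphere. Now consider $z^n$.
If $B$ meets the unit circle, then it contains neither $0$ nor $\infty$,
so its image omits both of these points. Otherwise its image omits $1$
and $-1$. In either case the image omits two antipodal points, and $B'$
contains at most one of them.
\end{proof}

\begin{example}
Let $f$ be any nonconstant rational map, and let
$G=\langle f,z^2,z^3,z^4,\dots\rangle$. Then $J(G)$ contains the unit
circle, so it is uniformly perfect by Corollary~\ref{powers}. No
generating set of $G$ satisfies the hypothesis of Theorem~\ref{main}.
Indeed, every generating set contains a map of each prime degree, while
a comparison of spherical areas gives $\deg g\le(\Lip g)^2$.
\end{example}

\end{document}
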